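\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{asm}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\key}{\mathcal{K}}
\newcommand{\tO}{\tilde{O}}

\begin{document}
\title{Testing Rank and Sparsity in White-Box Adversarial Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider streams generated by a polynomial-time adversary who sees the entire memory of the algorithm. Feng and Woodruff showed how to recover a $k$-sparse vector or an $n\times n$ matrix of rank $k$ in this model, or else report that the input is not of that form. Their algorithms, and the later ones of Feng, Jain and Woodruff, test the input by recovering it. For matrices this takes $\tO(nk)$ bits.

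We show that rank can be tested with far less memory. Assuming subexponential LWE, and without a random oracle, we decide whether the rank is at most $k$ in $\poly(k,\log n)$ bits. With any constant-factor gap, $\tO(k^2)$ bits suffice. For sparsity we prove that no such saving is possible. Distinguishing $k$ nonzero entries from $K$ takes $\Omega(k\log(n/K))$ bits, for $K$ up to a constant fraction of $n$, whatever cryptography is used. It follows that the known tradeoff for $\ell_0$ estimation is optimal up to logarithmic factors. We also obtain vector and matrix recovery from SIS alone, without a random oracle.
\end{abstract}

\section{Introduction}

A streaming algorithm reads a sequence of updates once and keeps a summary much smaller than the data \cite{AMS99}. In the turnstile model, the data is an integer vector of length $n$ or an $n\times n$ integer matrix. It starts at zero and receives $\poly(n)$ updates, each adding an integer to one entry. All entries stay in $[-M,M]$, where $M\le\poly(n)$ unless we say otherwise. The notation $\tO$ hides powers of $\log n$.

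Classical analyses fix the stream before the algorithm tosses its coins. A \emph{black-box} adversary may instead choose each update after seeing the earlier outputs \cite{BJWY22}. Even then, the moments $F_p=\sum_i|x_i|^p$ with $0\le p\le2$ can be approximated in polylogarithmic space \cite{GLW26a,GLW26b}. Those algorithms rely on hidden coins. We study the model in which nothing is hidden.

\subsection{The White-Box Adversarial Streaming Model}

\begin{defn}[\cite{ABJ22}]
In each round the adversary chooses an update. The algorithm draws fresh coins, changes its memory, and answers a fixed query if asked. The adversary then sees the coins, the memory and the answer. The adversary wins if some answer is wrong.
\end{defn}

We call a procedure \emph{efficient} if it is a randomized classical circuit of size $\poly(n)$. A function is \emph{negligible} if it is $n^{-\omega(1)}$. An algorithm is \emph{robust} if every efficient adversary wins with negligible probability. Space is the number of bits kept between updates, including stored coins. In the \emph{random oracle model}, both parties may also read a long random string that is not charged as space.

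\subsection{Earlier Work}

Ajtai et al.\ \cite{ABJ22} introduced the model. They gave an $\tO(nk^2)$-bit algorithm for the \emph{rank decision problem}, which asks whether a matrix has rank at most $k$.

Feng and Woodruff \cite{FW23} gave recovery algorithms \emph{with a test}: the algorithm returns the input if it is sparse or of low rank, and returns \textsf{None} otherwise. They use $\tO(k)$ bits for $k$-sparse vectors with $k\ge n^{\Omega(1)}$, and $\tO(nk)$ bits for rank-$k$ matrices. They assume a random oracle and exponential hardness of the Short Integer Solution (SIS) problem. Feng, Jain and Woodruff \cite{FJW24} removed the oracle and the restriction on $k$, and reduced the update time, assuming subexponential hardness of Learning with Errors (LWE). To our knowledge, $\tO(nk)$ has remained the best bound for rank decision, even with a constant-factor gap.

The lower bounds for moments in \cite{ABJ22} need an adversary with unlimited time. Efficient attacks are known against linear and composable sketches \cite{HW13,GLW24,CNS24}. Feng and Woodruff asked whether their tradeoff for $\ell_0$ estimation is optimal, and whether their results extend to other norms and to inputs that are only approximately sparse or of low rank. The survey \cite[Questions 8.2 and 8.3]{WZ26} lists approximate recovery and the limits of cryptographic methods as open.

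\subsection{Our Contributions}

Table~\ref{tab} compares our bounds with earlier ones.

\begin{table}[ht]
\centering\small
\caption{Space in bits against efficient adversaries. Our algorithms use no random oracle. The constant $\delta\in(0,1)$ is from Assumption~\ref{asm:lwe}.}\label{tab}
\begin{tabular}{llll}
\toprule
Problem & From \cite{FW23,FJW24} & This paper & Assumption\\
\midrule
$k$-sparse recovery with a test & $\tO(k)$ & $O(k\log n)+\tO(1)$ & subexp.\ SIS\\
Rank-$k$ recovery with a test & $\tO(nk)$ & $O(nk\log n)$ & polynomial SIS\\
Rank decision & $\tO(nk)$ & $\tO(k^{1+2/\delta})$ & subexp.\ LWE\\
Rank decision, constant-factor gap & $\tO(nk)$ & $\tO(k^2)$ & subexp.\ LWE\\
$\alpha$-approximation of rank & $\tO(n^2/\alpha)$ & $\tO(n^2/\alpha^2)$ & subexp.\ LWE\\
Is the matching size at most $k$? & $\tO(nk)$ & $\poly(k,\log n)$ & subexp.\ LWE\\
\midrule
Sparsity $\le k$ versus $\ge K$ & $\tO(k)$ & $\Omega(k\log(n/K))$ & none\\
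$\alpha$-approximation of $\ell_0$ & $\tO(n/\alpha)$ & $\Omega(n/\alpha)$ & none\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Recovery and Testing Algorithms}

Our main algorithmic result removes the factor $n$ from the cost of the rank test.

\begin{theorem}[Informal; see Theorem~\ref{thm:rank}]\label{thm:i1}
Under subexponential LWE, a robust algorithm using $\poly(k,\log n)$ bits either computes the rank exactly or reports that it exceeds $k$. For any constant $\eps>0$, distinguishing rank at most $k$ from rank at least $(1+\eps)k$ can be done in $\tO(k^2)$ bits.
\end{theorem}

If Assumption~\ref{asm:lwe} holds for every $\delta<1$, the exact algorithm uses $\tO(k^{3+\eta})$ bits for any constant $\eta>0$. The exact problem needs $\Omega(k^2)$ bits even on oblivious streams \cite{CW09}.

Like the oblivious algorithm of Clarkson and Woodruff \cite{CW09}, we store $AXA'^{\top}$ and compute its rank, here modulo a prime. Collision resistance alone does not show this is safe, since the adversary only has to create a linear dependence, whose coefficients may be huge. We show that $A$ is indistinguishable from a matrix whose row space contains a noisy subspace embedding with small entries. A determinant bound then limits the loss of rank. Hiding structure in a key that is really uniform is the method of \cite{FJW24}, where the hidden object is one coordinate.

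The same sketching matrix gives recovery under a weaker assumption.

\begin{theorem}[Informal; see Theorems~\ref{thm:vec} and~\ref{thm:mat}]
Under polynomial hardness of SIS with polynomial modulus, robust recovery with a test can be done in $O(k\log n)$ bits for $k$-sparse vectors with $k\ge n^{\Omega(1)}$, and in $O(nk\log n)$ bits for rank-$k$ matrices.
\end{theorem}

This is the easiest of our results. It combines the decode-and-check scheme of \cite{FW23,FJW24} (see also \cite{HLTW22}) with a variant of the lattice hash tree of Papamanthou, Shi, Tamassia and Yi \cite{PSTY13}.

\subsubsection{A Lower Bound against Efficient Adversaries}

For vectors, even a very coarse test costs about as much as recovery.

\begin{theorem}[Informal; see Theorem~\ref{thm:lb}]\label{thm:i3}
For a small constant $c>0$ and $1\le k<K\le cn$, every robust polynomial-time algorithm that distinguishes $\|x\|_0\le k$ from $\|x\|_0\ge K$ uses $\Omega(k\log(n/K))$ bits, even with a random oracle.
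\end{theorem}

The algorithm need not be a linear sketch. Our adversary smooths the algorithm's acceptance probability and runs Glauber dynamics on the result. The classical monotonicity of free energy keeps the walk among accepted inputs. The smoothing makes the function nearly harmonic, and we show that this forces the walk to travel far.

The goal of making an isoperimetric argument efficient is shared with \cite{EMM20}, which uses a different algorithm. The proof also applies to robust property-preserving hashing for gap Hamming distance \cite{BLV19}. For an exact threshold, a lower bound on the hash length appears in \cite{FLS22}.

\subsubsection{Applications}

Theorem~\ref{thm:i1} improves the tradeoff for approximating rank. It also computes the size of a maximum matching, when that size is at most $k$, in $\poly(k,\log n)$ bits.

Theorem~\ref{thm:i3} shows that an $\alpha$-approximation of any moment $F_p$ needs $\Omega(n/\alpha)$ bits. This settles the question of \cite{FW23} about $\ell_0$ up to a logarithmic factor. It also shows that testing for approximate sparsity needs $\Omega(n)$ bits, and testing for approximate low rank needs $\Omega(n^2)$ bits.

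\section{Preliminaries}

We write $\rank$ for rank over $\mathbb{Q}$ and $\rank_q$ for rank modulo a prime $q$. The function $\log$ is to base $2$, entropy $\HH$ is in nats, and $e_1$ is the first standard basis vector. In our algorithms we pad so that $n=2^L$, and identify $[n]$ with $\{0,1\}^L$.

\subsection{Hardness Assumptions}

\begin{asm}[Subexponential LWE with exponent $\delta\in(0,1)$]\label{asm:lwe}
There are $\gamma>0$ and distributions $\chi_g$ on $\Z\cap[-g,g]$, samplable in time $\poly(g)$, such that the following holds for all large $g$. Let $q\ge g$ be a prime with $q^2\le2^{g^\delta}$, and let $h\le2^{g^\gamma}$. Draw $U\in\Z_{q^2}^{g\times h}$ uniformly, $\mathbf{s}\sim\chi_g^{g}$ and $\mathbf{e}\sim\chi_g^{h}$. No circuit of size $2^{g^\gamma}$ distinguishes $(U,\mathbf{s}^\top U+\mathbf{e}^\top\bmod q^2)$ from uniform with advantage more than $2^{-g^\gamma}$.
\end{asm}

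This is Regev's problem \cite{Reg09}, where $\chi_g$ is a truncated discrete Gaussian of width $\Theta(\sqrt g)$. Drawing the secret from the noise distribution is the usual normal form for prime-power moduli \cite{ACPS09}. Subexponential LWE asserts the assumption for some $\delta>0$, which suffices for Theorem~\ref{thm:i1}. The classical attacks we know of do not refute it for any $\delta<1$.

\begin{asm}[SIS in dimension $m=m(n)\le n$]\label{asm:sis}
Let $q$ be a prime with $n^4\le q\le\poly(n)$. Given a uniform $U\in\Z_{q^2}^{m\times2m}$, an efficient adversary has negligible probability of finding a nonzero integer vector $(v,w)$ with $Uv\equiv w\pmod{q^2}$ and $\|(v,w)\|_\infty\le q^{3/2}$.
\end{asm}

This is SIS for the matrix $[U\mid-I]$. For $m=n^{\Omega(1)}$ it is ordinary polynomial hardness with polynomial parameters \cite{Ajt96,MP13}. For $m$ a large enough power of $\log n$, it is a subexponential assumption implied by Assumption~\ref{asm:lwe}, since multiplying an LWE challenge by $v$ gives the small number $\mathbf{s}^\top w+\mathbf{e}^\top v$.

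\subsection{A Sketching Matrix with a Short Key}

\begin{defn}\label{def:key}
A \emph{key} $\key$ consists of matrices $C_{\ell,b}\in\Z_{q^2}^{m\times m}$ for $\ell\in[L]$ and $b\in\{0,1\}$. Put $a_\varnothing=e_1$. For $u\in\{0,1\}^{\ell-1}$, define integer vectors $a_{ub},\rho_{ub}\in\{0,\dots,q-1\}^m$ by
\begin{equation}\label{eq:digit}
C_{\ell,b}\,a_u\equiv q\,a_{ub}+\rho_{ub}\pmod{q^2}.
\end{equation}
The $m\times n$ matrix $A_\key$ has columns $a_u$ for $u\in\{0,1\}^L$.
\end{defn}

A key takes $O(Lm^2\log q)$ bits, and a column is computed with $L$ matrix-vector products. The tree structure comes from \cite{PSTY13}. In place of their binary decomposition, we enlarge the modulus and round, as in the key switching of Gentry, Halevi and Smart \cite{GHS12}. This saves a factor $\log q$ in the key length.

\begin{lem}\label{lem:sis}
Let $q$ be a prime with $(2Mn)^4\le q\le\poly(n)$. Under Assumption~\ref{asm:sis}, an efficient adversary given a uniform key has negligible probability of finding a nonzero $z\in\Z^n$ with $\|z\|_\infty\le2M$ and $A_\key z\equiv0\pmod q$.
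\end{lem}

\begin{proof}
Let $z$ be such a vector. For $0\le\ell\le L$ and $t\in\{0,1\}^{L-\ell}$, put $h_t=\sum_{u\in\{0,1\}^\ell}z_{ut}a_u$. If $t$ has length $L$ and $z_t\ne0$, then $h_t=z_te_1\not\equiv0\pmod q$. On the other hand, $h_\varnothing=A_\key z\equiv0\pmod q$.

Delete the leading bits of such a string one at a time. We find $\ell\ge1$ and $t\in\{0,1\}^{L-\ell}$ with $h_t\equiv0\pmod q$ and $v:=(h_{0t},h_{1t})\ne0$. Put $w=\sum_{u,b}z_{ubt}\,\rho_{ub}$, summed over $u\in\{0,1\}^{\ell-1}$ and $b\in\{0,1\}$. By \eqref{eq:digit},
\[
[C_{\ell,0}\mid C_{\ell,1}]\,v\equiv qh_t+w\equiv w\pmod{q^2}.
\]
Also $\|(v,w)\|_\infty\le q\|z\|_1\le q^{3/2}$. Planting an SIS challenge at a uniformly random level therefore solves it with at least $1/L$ times the adversary's success probability.
\end{proof}

\section{Vector Recovery}

\subsection{$k$-Sparse Recovery Algorithm}

\begin{theorem}\label{thm:vec}
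Under Assumption~\ref{asm:sis} in dimension $m$, for every $k\le n$ there is a robust polynomial-time algorithm that outputs its input vector if it is $k$-sparse and \textsf{None} otherwise. It uses $O(k\log n+m^2\log^2n)$ bits.
\end{theorem}

\begin{algorithm}[ht]
\caption{Recover-Sparse$(n,k)$}\label{alg:vec}
Choose primes $p>\max(n,2M)$ and $q\ge(2Mn)^4$, both at most $\poly(n)$\;
Draw a uniform key $\key$\;
Maintain $A_\key x\bmod q$, and the sums $\sum_{i=1}^n x_i\,i^j\bmod p$ for $0\le j<2k$\;
On a query, decode the sums to a vector $y$ with entries in $(-p/2,p/2)$\;
Return $y$ if decoding succeeds, $\|y\|_0\le k$, $\|y\|_\infty\le M$ and $A_\key y\equiv A_\key x\pmod q$. Otherwise return \textsf{None}\;
\end{algorithm}

\begin{proof}
The sums in Algorithm~\ref{alg:vec} form a Reed--Solomon syndrome, from which any $k$-sparse vector over $\mathbb{F}_p$ is recovered in polynomial time \cite{Mas69}. Since $p>2M$, a $k$-sparse input is always returned. A wrong answer is therefore a vector $y\ne x$ that passes the checks.

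The whole game can be simulated efficiently from $\key$. Outputting $x-y$ at the first wrong answer gives an adversary for Lemma~\ref{lem:sis}, so wrong answers have negligible probability. The sums take $O(k\log n)$ bits, and everything else takes $O(m^2\log^2n)$ bits.
\end{proof}

\begin{rem}
For $k\ge n^{\Omega(1)}$, the range treated in \cite{FW23}, take $m=\lceil k^{1/3}\rceil$. The space is then $O(k\log n)$ under polynomial hardness. Taking $m$ polylogarithmic gives $O(k\log n)+\tO(1)$ bits for every $k$.
\end{rem}

\subsection{Optimality of the Sparsity Test}

Write $y^{\oplus i}$ for $y\in\{0,1\}^n$ with bit $i$ flipped, and put $P\phi(y)=\frac1n\sum_i\phi(y^{\oplus i})$. Given $\phi:\{0,1\}^n\to[0,1]$ and $\beta>0$, the \emph{Glauber walk} moves as follows. At $y_t$ it picks $i_t\in[n]$ uniformly and flips that bit with probability
\[
p_t=\frac1{1+e^{-\beta D_t}},\qquad\text{where }D_t=\phi(y_t^{\oplus i_t})-\phi(y_t).
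\]
Equivalently, it resamples the bit with probabilities proportional to $e^{\beta\phi}$.

\begin{lem}\label{lem:walk}
Suppose $P\phi\ge\phi-\theta$ everywhere. Start the walk at a random $y_0$ with $\HH(y_0)=n\ln2-h$, and let $\tau$ be independent and uniform in $\{0,\dots,n-1\}$. Then
\begin{equation}\label{eq:stay}
\E\phi(y_\tau)\ge\E\phi(y_0)-h/\beta.
\end{equation}
Moreover, for every integer $J\ge1$ and every $0<p_*<1/4$,
\begin{equation}\label{eq:move}
\Pr\big[\|y_\tau-y_0\|_0<J\big]\le\frac{3J}{np_*}+\frac{\beta\theta+2(h+\beta)/n}{\ln(1/(4p_*))}.
\end{equation}
\end{lem}

\begin{proof}
\emph{The value of $\phi$ stays high.} Let $\Phi_t=\HH(y_t)+\beta\,\E\phi(y_t)$. Fix $i$, and let $y_{t,-i}$ be $y_t$ without bit $i$. Let $\phi_0,\phi_1$ be the values of $\phi$ on the two completions of $y_{t,-i}$, and put
\[
\Psi_{t,i}=\HH(y_{t,-i})+\E\ln\big(e^{\beta\phi_0}+e^{\beta\phi_1}\big).
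\]
For fixed $\phi_0,\phi_1$, any random bit $b$ satisfies $\HH(b)+\beta\,\E\phi_b\le\ln(e^{\beta\phi_0}+e^{\beta\phi_1})$. Equality holds when its probabilities are proportional to $e^{\beta\phi_b}$. By the chain rule,
\[
\Phi_t\le\Psi_{t,i}=\HH(y_{t+1}\mid i_t=i)+\beta\,\E[\phi(y_{t+1})\mid i_t=i].
\]
Conditioning does not increase entropy, so
\begin{equation}\label{eq:mono}
\Phi_{t+1}\ge\frac1n\sum_i\Psi_{t,i}\ge\Phi_t.
\end{equation}
Together with $\HH(y_t)\le n\ln2$, this proves \eqref{eq:stay}.

\emph{The flip probability is rarely small.} For $D=\phi(y_t^{\oplus i})-\phi(y_t)$ we have
\[
\ln\big(e^{\beta\phi_0}+e^{\beta\phi_1}\big)=\ln2+\beta\phi(y_t)+\beta D/2+\ln\cosh(\beta D/2).
\]
Also $\HH(y_{t,-i})+\ln2\ge\HH(y_t)$, and $\E D_t\ge-\theta$ by hypothesis. The first inequality in \eqref{eq:mono} now gives
\[
\Phi_{t+1}-\Phi_t\ge\E\ln\cosh(\beta D_t/2)-\beta\theta/2.
\]
Sum over $0\le t<n$ and use $\Phi_n-\Phi_0\le h+\beta$. This yields
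\[
\E\ln\cosh(\beta D_\tau/2)\le\beta\theta/2+(h+\beta)/n.
\]
We have $p_t\ge p_t(1-p_t)=1/(4\cosh^2(\beta D_t/2))$. So $p_\tau<p_*$ implies $\ln\cosh(\beta D_\tau/2)>\frac12\ln(1/(4p_*))$. By Markov's inequality, $\Pr[p_\tau<p_*]$ is at most the second term in \eqref{eq:move}.

\emph{The walk moves away.} Let $d_t=\|y_t-y_0\|_0$, and consider the expected change of $\min(d_t,J)$ in one step, given $y_0$ and $y_t$. A flip increases $d_t$ unless it hits one of the $d_t$ bits that already differ. If $d_t<J$, the expected change is therefore at least $\E[p_t\mid y_0,y_t]-2J/n$. It is at least $-J/n$ if $d_t=J$, and it is zero if $d_t>J$. Summing over $0\le t<n$ gives
\[
J\ge n\,\E\big[p_\tau\mathbf{1}_{d_\tau<J}\big]-2J.
\]
Hence $\Pr[d_\tau<J\text{ and }p_\tau\ge p_*]\le3J/(np_*)$, which completes the proof of \eqref{eq:move}.
\end{proof}

\begin{theorem}\label{thm:lb}
Let $c=10^{-7}$, and let $1\le k<K\le cn$ be integers. Consider a polynomial-time streaming algorithm with $\sigma\le ck\log(n/K)$ bits of memory, possibly using a random oracle. There is an efficient white-box adversary that makes $2n$ updates and ends with a vector $z\in\{-1,0,1\}^n$ such that, with probability at least $0.45$, either $\|z\|_0\le k$ and the algorithm rejects, or $\|z\|_0\ge K$ and it accepts.
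\end{theorem}

For a memory state $\mu$ after round $n$, a vector $y\in\{0,1\}^n$ and coins $\omega$, let $\mathsf{Run}(\mu,y,\omega)\in\{0,1\}$ indicate acceptance after the further updates $(i,-y_i)$, $i\in[n]$. The adversary can compute this by simulation. Let $\nu$ be the distribution of the XOR of $j$ independent uniform standard basis vectors, where $j$ is uniform in $\{0,\dots,k-1\}$.

\begin{algorithm}[ht]
\caption{Attack$(n,k,K)$}\label{alg:attack}
Set $\lambda=\ln(n/K)$, $\beta=k\lambda/1000$ and $T=2n(200k)^2$\;
Draw $x\in\{0,1\}^n$ uniformly, send $(i,x_i)$ for $i\in[n]$, and read the memory $\mu$\;
Draw independent $\xi_1,\dots,\xi_T\sim\nu$ and coin strings $\omega_1,\dots,\omega_T$\;
Define $\phi(y)=\frac1T\sum_j\mathsf{Run}(\mu,y\oplus\xi_j,\omega_j)$\;
Run the Glauber walk from $y_0=x$ for $\tau$ steps, with $\tau$ uniform in $\{0,\dots,n-1\}$\;
Draw a fresh $\xi\sim\nu$, and let $y$ be $x\oplus\xi$ or $y_\tau\oplus\xi$ with probability $1/2$ each\;
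Send $(i,-y_i)$ for $i\in[n]$ and ask the query\;
\end{algorithm}

\begin{proof}
Algorithm~\ref{alg:attack} makes $O(n^2k^2)$ calls to $\mathsf{Run}$, so it is efficient. The final vector is $z=x-y$. Put
\[
f(y)=\E_\omega\mathsf{Run}(\mu,y,\omega),\qquad G(y)=\E_{\xi\sim\nu}f(y\oplus\xi).
\]
Then $G=\frac1k\sum_{j=0}^{k-1}P^jf$, and so
\[
PG-G=(P^kf-f)/k\ge-1/k.
\]

Let $\mathcal{V}$ consist of the oracle, the state $\mu$ and the pairs $(\xi_j,\omega_j)$. It determines both $G$ and $\phi$. Call $\mathcal{V}$ \emph{good} if $|\phi-G|\le1/(200k)$ on the whole cube. By Hoeffding's inequality and a union bound, this fails with probability at most $2^n\cdot2e^{-4n}\le2^{-n}$. For good $\mathcal{V}$ we have $P\phi\ge\phi-2/k$.

Let $h(\mathcal{V})\ge0$ be $n\ln2$ minus the entropy of $x$ given the value of $\mathcal{V}$. The oracle and the pairs are jointly independent of $x$, and $\mu$ takes at most $2^\sigma$ values. Hence
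\[
\E h(\mathcal{V})=I(x;\mathcal{V})\le\sigma\ln2\le ck\lambda\le\beta/100.
\]
Apply Lemma~\ref{lem:walk} conditionally on each good $\mathcal{V}$, with $\theta=2/k$, $J=2K$ and $p_*=\frac14\sqrt{K/n}$. Both bounds are affine in $h$, so we may average them. Passing between $\phi$ and $G$ costs at most $0.01$ in total. We obtain
\begin{align*}
\E G(y_\tau)&\ge\E G(x)-0.02-2^{-n},\\
\Pr\big[\|y_\tau-x\|_0<2K\big]&\le24\sqrt{K/n}+\frac{5\beta/k}{\lambda/2}+2^{-n}\le0.02+2^{-n}.
\end{align*}

If $y=x\oplus\xi$, then $\|z\|_0<k$, and the algorithm errs with probability $1-\E G(x)$. If $y=y_\tau\oplus\xi$, it accepts with probability $\E G(y_\tau)$, and $\|z\|_0\ge K$ whenever $\|y_\tau-x\|_0\ge2K$. In this case it errs with probability at least $\E G(x)-0.04-2^{1-n}$.

The average of the two error probabilities is at least $0.48-2^{-n}$. Computing the flip probabilities to $n$ bits changes it by at most $n2^{-n}$. The hypotheses force $n\ge10^7$, so it remains above $0.45$.
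\end{proof}

\subsection{Applications of the Lower Bound}

\subsubsection{Estimating the $\ell_0$ Norm and Other Moments}

An \emph{$\alpha$-approximation} of $F$ is a number in $[F/\alpha,F]$. As usual, $F_0=\|x\|_0$.

\begin{cor}
Let $p\ge0$ and $1\le\alpha\le cn/4$. Every robust polynomial-time $\alpha$-approximation algorithm for $F_p$ uses $\Omega(n/\alpha)$ bits, even with a random oracle.
\end{cor}

\begin{proof}
On $\{-1,0,1\}^n$, every $F_p$ equals $F_0$. Take $K=\lfloor cn\rfloor$ and $k=\lfloor K/(2\alpha)\rfloor\ge1$. Since $K/\alpha>k$, the estimate distinguishes sparsity at most $k$ from sparsity at least $K$. Apply Theorem~\ref{thm:lb}.
\end{proof}

As in \cite{FW23}, sparse recovery with $k=\lceil n/\alpha\rceil$ computes $\min(k,F_0)$, which is an $\alpha$-approximation of $F_0$. So for constant $0<\eps<1$ and under polynomial SIS, the space needed for an $n^\eps$-approximation lies between $\Omega(n^{1-\eps})$ and $O(n^{1-\eps}\log n)$.

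\subsubsection{Approximate Sparsity and Approximate Low Rank}

The \emph{relative error} of a nonzero vector is its Euclidean distance to the nearest $1$-sparse vector, divided by its norm. For a matrix we use rank one and the Frobenius norm.

\begin{cor}
Fix $0<\eta<10^{-4}$. A robust polynomial-time algorithm that distinguishes relative error at most $\eta$ from relative error at least $10^{-4}$ needs $\Omega(\eta^2n)$ bits for vectors and $\Omega(\eta^2n^2)$ bits for matrices.
\end{cor}

\begin{proof}
Let $w$ be a vector or square matrix with $d$ entries in $\{-1,0,1\}$, of which $j$ are nonzero. Append an entry $a=\lceil\sqrt d\rceil$, as a new diagonal block in the matrix case. No entry or singular value of $w$ exceeds $a$, so a best approximation keeps only $a$. The relative error is $\sqrt{j/(a^2+j)}$, which lies between $\sqrt{j/(5d)}$ and $\sqrt{j/d}$. Apply Theorem~\ref{thm:lb} in dimension $d$, with $k=\lfloor\eta^2d\rfloor$ and $K=\lfloor cd\rfloor\ge cd/2$.
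\end{proof}

\section{Matrix Recovery and Rank Testing}

\subsection{Low-Rank Matrix Recovery}

\begin{theorem}[\cite{Rot91,FS12}]\label{thm:fs}
Let $1\le k\le n/2$, and let $\zeta\in\mathbb{F}_p$ have multiplicative order at least $n$. A matrix $(X_{ij})_{0\le i,j<n}$ over $\mathbb{F}_p$ of rank at most $k$ can be recovered in deterministic polynomial time from the values $\sum_{i+j=t}\zeta^{\ell j}X_{ij}$, for $0\le t\le2n-2$ and $0\le\ell<2k$.
\end{theorem}

\begin{theorem}\label{thm:mat}
Under Assumption~\ref{asm:sis} in dimension $\lceil n^{1/3}\rceil$, for every $k\ge1$ there is a robust polynomial-time algorithm that outputs its input matrix if it has rank at most $k$ and \textsf{None} otherwise. It uses $O(nk\log n)$ bits.
\end{theorem}

\begin{proof}
If $k>n/2$, store the matrix. Otherwise run Algorithm~\ref{alg:vec} on its $n^2$ entries, with the measurements and decoder of Theorem~\ref{thm:fs}, and check rank in place of sparsity. Since $\rank_pX\le\rank X$ and $p>2M$, an input of rank at most $k$ is always returned. As in Theorem~\ref{thm:vec}, Lemma~\ref{lem:sis} for vectors of length $n^2$ shows that wrong answers have negligible probability. The key and hash take $O(n^{2/3}\log^2n)$ bits.
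\end{proof}

\subsection{Testing Rank without Recovery}

\begin{theorem}\label{thm:rank}
Suppose Assumption~\ref{asm:lwe} holds with exponent $\delta$. Let $1\le r\le n$ be an integer, let $1/r\le\eps\le1$, and write $r_X=\min(r,\rank X)$. There is a robust polynomial-time algorithm that outputs an integer $\hat r$, equal to $0$ if $X=0$ and otherwise satisfying
\[
(1-\eps)\,r_X<\hat r\le r_X.
\]
It uses $\tO\big((r+\eps^{-1/\delta})^2/\eps\big)$ bits. In particular, with $\eps=1/r$ it outputs $r_X$ exactly, using $\tO(r^{1+2/\delta})$ bits. If we assume only $\log M\le\poly(n)$, the space is $\poly(r,\log n,\log M)$.
\end{theorem}

\paragraph{Parameters.} Let $c_0$ be a large absolute constant, and set
\begin{gather*}
\Lambda=L^2+\log M,\qquad s=\lceil c_0(r+L^2)\rceil,\qquad g=\big\lceil(L\Lambda/\eps)^{1/\delta}+L^{2/\gamma}\big\rceil,\qquad m=g+s,\\
\Delta=2nm^{L+3},\qquad\Gamma=2\Delta m^L,\qquad B=n^3M\Gamma^2.
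\end{gather*}
Let $q$ be a prime with $B^{1/\eps}<q\le4B^{1/\eps}$, which can be found in randomized polynomial time. Since $m\le\poly(n)$, we have $\log q=O(\Lambda/\eps)$. For large $n$ it follows that $q^2\le2^{g^\delta}$. Also $2^{g^\gamma}\ge n^{\log n}$. Thus Assumption~\ref{asm:lwe} applies with $h=2m$ to every efficient distinguisher.

\begin{algorithm}[ht]
\caption{Test-Rank$(n,r,\eps)$}\label{alg:rank}
Draw independent uniform keys $\key,\key'$, and set $Y=0\in\Z_q^{m\times m}$\;
\ForEach{update adding $d$ to $X_{ij}$}{
Compute column $a_i$ of $A_\key$ and column $a'_j$ of $A_{\key'}$\;
$Y\gets Y+d\,a_i(a'_j)^\top\bmod q$\;}
On a query, return $\hat r=\min(r,\rank_qY)$\;
\end{algorithm}

The proof needs two lemmas. The first builds a subspace embedding with the tree structure of Definition~\ref{def:key}. Its level-by-level analysis follows the recursive tensor sketches of \cite{AKK20}.

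\begin{lem}\label{lem:embed}
Let $W_{\ell,b}\in\{\pm1\}^{s\times s}$ be independent and uniform. Put $R_\varnothing=e_1$ and $R_{ub}=W_{\ell,b}R_u$ for $u\in\{0,1\}^{\ell-1}$. Let $R$ be the $s\times n$ matrix with columns $R_u$, $u\in\{0,1\}^L$. Fix a subspace $V\subseteq\mathbb{R}^n$ of dimension at most $r$. With probability at least $1-2Le^{-L^2}$, we have $\|Rv\|_2\ge\|v\|_2$ for all $v\in V$.
\end{lem}

\begin{proof}
Let $T_\ell v$ be the $s\times2^{L-\ell}$ matrix whose column $t$ is $\sum_{u\in\{0,1\}^\ell}v_{ut}R_u$. Then $\|T_0v\|_F=\|v\|_2$ and $T_Lv=Rv$. Moreover $T_\ell v=W_\ell Z$, where $W_\ell=[W_{\ell,0}\mid W_{\ell,1}]$ and column $t$ of $Z$ stacks columns $0t$ and $1t$ of $T_{\ell-1}v$. In particular $\|Z\|_F=\|T_{\ell-1}v\|_F$.

Condition on the levels before $\ell$. As $v$ ranges over $V$, the matrix $Z$ ranges over a fixed space of dimension at most $r$. Take $Z$ in this space with $\|Z\|_F=1$, and let $w^\top$ be a row of $W_\ell$. By the singular value decomposition, $\|w^\top Z\|_2^2$ is a convex combination of variables $\langle w,z\rangle^2$ with $\|z\|_2=1$. So it has mean $1$ and subexponential norm $O(1)$. The rows are independent, and Bernstein's inequality \cite[Section 2.8]{Ver18} gives, for an absolute $c_1>0$,
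\[
\Pr\Big[\big|\|W_\ell Z\|_F^2/s-1\big|>1/4\Big]\le2e^{-c_1s}.
\]

The unit sphere of the space has a $1/4$-net of size at most $9^r$. The largest absolute value of a quadratic form on the sphere is at most twice its largest absolute value on the net \cite[Section 4.4]{Ver18}. Hence $\|W_\ell Z\|_F^2\ge s/2\ge1$ on the whole sphere, except with probability $2\cdot9^re^{-c_1s}\le2e^{-L^2}$. A union bound over the $L$ levels finishes the proof.
\end{proof}

The second lemma hides a noisy multiple of $R$ in the row space of $A_\key$. Its sampler is used only in the analysis, so the algorithm holds no secret.

\begin{lem}\label{lem:hidden}
Under Assumption~\ref{asm:lwe}, one can efficiently sample a key $\key$ together with $S\in\Z^{s\times m}$ and $N\in\Z^{s\times n}$ such that:
\begin{enumerate}
\item[(a)] no efficient circuit distinguishes $\key$ from a uniform key with non-negligible advantage;
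\item[(b)] $SA_\key\equiv N\pmod q$, and all entries of $N$ lie in $[-\Gamma,\Gamma]$;
\item[(c)] an efficient circuit given $\key$ has negligible probability of outputting an integer matrix $Z$ with $n$ rows and $\rank(NZ)<\min(r,\rank Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Draw $W=(W_{\ell,b})$ as in Lemma~\ref{lem:embed}. Let $S_0=\Delta e_1e_1^\top\in\Z^{s\times m}$. For $\ell\in[L]$, let $S_\ell=[\bar S_\ell\mid I_s]$ with $\bar S_\ell\sim\chi_g^{s\times g}$. Draw $U_{\ell,b}\in\Z_{q^2}^{g\times m}$ uniformly and $E_{\ell,b}\sim\chi_g^{s\times m}$, and set
\[
C_{\ell,b}=\begin{pmatrix}-U_{\ell,b}\\ \bar S_\ell U_{\ell,b}+E_{\ell,b}+qW_{\ell,b}S_{\ell-1}\end{pmatrix}\bmod q^2.
\]
By construction,
\begin{equation}\label{eq:switch}
S_\ell C_{\ell,b}\equiv qW_{\ell,b}S_{\ell-1}+E_{\ell,b}\pmod{q^2}.
\end{equation}

\emph{Proof of (a).} We show that (a) holds even if the distinguisher is also given $W$. Replace the levels of the key by uniform matrices in the order $L,L-1,\dots,1$. Once the levels after $\ell$ are uniform, $\bar S_\ell$ occurs only in
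\[
\bar S_\ell[U_{\ell,0}\mid U_{\ell,1}]+[E_{\ell,0}\mid E_{\ell,1}].
\]
Each of its $s$ rows is an LWE challenge with $h=2m$ and its own secret. Given one such challenge, a reduction can sample the other rows, the other levels, $S_{\ell-1}$ and $W$ by itself. So the rows can be replaced by uniform rows one at a time. After this, level $\ell$ is uniform and independent of everything else. The total advantage is at most $sL\,2^{-g^\gamma}$, which is negligible.

\emph{Proof of (b).} Multiply \eqref{eq:digit} by $S_\ell$ and apply \eqref{eq:switch}. This gives
\[
q\big(S_\ell a_{ub}-W_{\ell,b}S_{\ell-1}a_u\big)\equiv E_{\ell,b}a_u-S_\ell\rho_{ub}\pmod{q^2}.
\]
The right side therefore equals $q\xi_{ub}$ for an integer vector $\xi_{ub}$, and
\[
S_\ell a_{ub}\equiv W_{\ell,b}S_{\ell-1}a_u+\xi_{ub}\pmod q.
\]
For $\ell\ge1$, the entries of $E_{\ell,b}$ and $S_\ell$ are at most $m$ in absolute value. The entries of $a_u$ and $\rho_{ub}$ lie in $[0,q)$. Hence $\|\xi_{ub}\|_\infty\le2m^2$.

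Define integer vectors $N_\varnothing=\Delta e_1$ and $N_{ub}=W_{\ell,b}N_u+\xi_{ub}$. By induction, $S_{|u|}a_u\equiv N_u\pmod q$. Let $S=S_L$, and let $N$ have columns $N_u$ for $u\in\{0,1\}^L$. Then $SA_\key\equiv N\pmod q$.

The errors $F_u=N_u-\Delta R_u$ satisfy $F_\varnothing=0$ and $\|F_{ub}\|_\infty\le s\|F_u\|_\infty+2m^2$. Thus $\|F_u\|_\infty\le2m^{L+2}$. Since $\|R_u\|_\infty\le m^L$, the entries of $N$ are bounded by $\Gamma$. In operator norm we also have
\begin{equation}\label{eq:noise}
\|N-\Delta R\|\le\sqrt{sn}\cdot2m^{L+2}<\Delta.
\end{equation}

\emph{Proof of (c).} From the output $Z$, greedily select $\min(r,\rank Z)$ independent columns, forming a matrix $Z_0$. Let $\mathcal{E}$ be the event that $\|Rv\|_2\ge\|v\|_2$ on the column space of $Z_0$. It says that the integer matrix $Z_0^\top(R^\top R-I)Z_0$ is positive semidefinite, so it can be checked efficiently from $W$ and $Z$.

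If the key is uniform and independent of $W$, then $Z$ is independent of $W$. In that case $\mathcal{E}$ fails with negligible probability by Lemma~\ref{lem:embed}. By the stronger form of (a), the same holds for the sampled key. On $\mathcal{E}$, inequality \eqref{eq:noise} gives $Nv\ne0$ for every nonzero $v$ in the column space of $Z_0$. Hence $\rank(NZ)\ge\rank Z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Algorithm~\ref{alg:rank} stores $O(Lm^2\log q)=O(Lm^2\Lambda/\eps)$ bits, which gives the stated space bounds. It maintains $Y\equiv A_\key XA_{\key'}^\top\pmod q$. Thus $\rank_qY\le\rank_qX\le\rank X$, and $\hat r\le r_X$ always holds.

Fix an efficient adversary. Once the keys are drawn, the algorithm is deterministic. Given $\key$ and $\key'$, we can therefore simulate the whole game efficiently and check every answer. Let $X$ be the input at the first wrong answer, or $0$ if there is none. The adversary wins exactly when $X\ne0$.

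Replace the keys by independent samples $(\key,S,N)$ and $(\key',S',N')$ from Lemma~\ref{lem:hidden}, showing only $\key$ and $\key'$ to the adversary. By (a), the winning probability changes negligibly. We now apply (c) twice.
\begin{itemize}
\item A circuit given $\key$ can sample $\key'$, simulate the game and output $X$. So $\rank(NX)\ge r_X$, except with negligible probability.
\item A circuit given $\key'$ can sample $(\key,S,N)$, simulate the game and output $(NX)^\top$. So $\rank(NXN'^\top)\ge\min(r,\rank(NX))$, except with negligible probability.
\end{itemize}

Suppose both inequalities hold and $X\ne0$. Then $NXN'^\top$ has a nonsingular $r_X\times r_X$ submatrix $D$. By (b), its entries are at most $n^2M\Gamma^2$ in absolute value, so
\[
0<|\det D|\le r_X!\,(n^2M\Gamma^2)^{r_X}\le B^{r_X}<q^{\eps r_X}.
\]
Write $\rank_qD=r_X-j$. Then $j$ diagonal entries of the Smith normal form of $D$ are divisible by $q$. So $q^j$ divides $\det D$, and $j<\eps r_X$.

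Finally, (b) gives $NXN'^\top\equiv SYS'^\top\pmod q$. Hence
\[
\rank_qY\ge\rank_qD>(1-\eps)r_X.
\]
The answer on $X$ was therefore correct, contradicting the choice of $X$. So the adversary wins with negligible probability. When $\eps=1/r$, the guarantee gives $0\le r_X-\hat r<1$, and the answer is exact.
\end{proof}

\subsection{Applications of Rank Testing}

\subsubsection{Rank Decision and Approximation}

\begin{cor}
Under Assumption~\ref{asm:lwe}, there are robust polynomial-time algorithms for the following problems, where $1\le k<n$.
\begin{enumerate}
\item Decide whether $\rank X\le k$, using $\tO(k^{1+2/\delta})$ bits.
\item For a constant $\eta>0$, distinguish $\rank X\le k$ from $\rank X\ge(1+\eta)k$, using $\tO(k^2)$ bits.
\item For $2\le\alpha\le n$, compute an $\alpha$-approximation of $\rank X$, using $\tO(n^2/\alpha^2)$ bits.
\end{enumerate}
\end{cor}

\begin{proof}
For $k<r\le n$, apply Theorem~\ref{thm:rank} with $\eps=1-k/r$. Then $\hat r\le k$ if $\rank X\le k$, and $\hat r>k$ if $\rank X\ge r$. Take $r=k+1$ for the first problem. Take $r=\lceil(1+\eta)k\rceil$ for the second, which is trivial if this exceeds $n$. For the third, take $r=\lceil2n/\alpha\rceil$ and $\eps=1/2$. Then $\rank X\ge\hat r\ge r_X/2\ge(\rank X)/\alpha$.
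\end{proof}

\subsubsection{Graph Matching}

Feng and Woodruff \cite{FW23} recover a Tutte matrix in $\tO(nk)$ bits and output a maximum matching. Computing only its size is much cheaper for small $k$.

\begin{cor}
Under Assumption~\ref{asm:lwe}, there is a robust polynomial-time algorithm for simple $n$-vertex graphs under edge insertions and deletions that outputs the maximum matching size if it is at most $k$, and otherwise reports that it exceeds $k$. It uses $\poly(k,\log n)$ bits.
\end{cor}

\begin{proof}
The Tutte matrix of a graph $G$ has entries $w_{ij}$ and $-w_{ij}$ in positions $(i,j)$ and $(j,i)$ for each edge $i<j$, and zeros elsewhere. For any weights, its rank is at most twice the maximum matching size $\mathrm{mm}(G)$. If $G$ has a perfect matching, its determinant is a nonzero polynomial in the weights \cite{Lov79}.

Let $r=2k+2$, adding isolated vertices if $r>n$, and let $b=r^2+(r+1)L+L^2$. Draw $r^2$-wise independent weights, uniform in $\{0,\dots,2^b-1\}$, using a random polynomial of degree less than $r^2$ over $\mathbb{F}_{2^b}$. This takes $r^2b$ bits.

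There are at most $n^r2^{r^2}$ graphs whose vertex set is a nonempty subset of $[n]$ of size at most $r$. For each one with a perfect matching, the determinant vanishes with probability at most $r/2^b$, by the Schwartz--Zippel lemma. So with probability at least $1-2^{-L^2}$, none of these determinants vanishes.

This event does not depend on the stream. When it holds, in every graph $G$ the vertices of any matching of size at most $k+1$ index a nonsingular principal submatrix of the weighted Tutte matrix $X$. Hence $\min(r,\rank X)=2\min(k+1,\mathrm{mm}(G))$. Each edge update is two updates to $X$. Apply Theorem~\ref{thm:rank} with $\eps=1/r$ and $M=2^b$.
\end{proof}

\section{Conclusion}

Against efficient white-box adversaries, rank can be tested in space polylogarithmic in the dimension, while testing sparsity costs nearly as much as recovering the vector. Three questions remain open. For exact rank decision, the exponent of $k$ lies between $2$ and $1+2/\delta$, and our bound beats $\tO(nk)$ only for $k$ below about $n^{\delta/2}$. We do not know whether the bounds of Theorem~\ref{thm:rank} follow from SIS. Finally, our lower bound rules out a small-space test for approximate sparsity, but it does not settle $\ell_2/\ell_2$ recovery when no test is required.

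\end{document}
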